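\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.}~{\it #2}\par\medskip}
\begin{document}

\begin{center}
{\Large \bf Which Gauge Transformations Are\\[1ex] Lorentz-Boosted Rotations?}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{5mm}

\begin{abstract}
The gauge transformation of the electromagnetic four-potential is a rotation
boosted to infinite momentum. Does the same hold for every massless field? We
ask which finite-dimensional representations of the massless little group are
limits of representations of the rotation group. The helicities must fill
complete spin multiplets. It is shown that this counting condition is also
sufficient for an irreducible field with any number of spinor indices,
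whatever covariant constraints and gauge identifications are imposed. For
several fields it is not sufficient, and the Maxwell tensor already contains a
counterexample. For any number of fields with helicities up to one, three rank
inequalities complete the criterion. For reflection-invariant systems of
symmetric tensors of any rank, and also for unrestricted systems, we find all
the helicity spectra for which counting is enough. In general, the
representations that are limits make up entire irreducible components of the
space of massless representations, and each of them is produced by Lorentz
boosts acting on a field with finitely many components.
\end{abstract}

\newpage

\section{Introduction}

Let us start with a spin-half particle moving along the $z$ direction with
rapidity $\eta$. A rotation around the $y$ axis in its rest frame is
represented by
\begin{equation}\label{two}
\begin{pmatrix}\cos(\theta/2) & -e^{\eta}\sin(\theta/2)\\
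e^{-\eta}\sin(\theta/2) & \cos(\theta/2)\end{pmatrix},
\quad\mbox{which tends to}\quad
\begin{pmatrix}1 & -\gamma\\ 0 & 1\end{pmatrix}
\end{equation}
when $\eta\to\infty$ with $e^{\eta}\sin(\theta/2)=\gamma$ held fixed. The
triangular matrix belongs to the $E(2)$-like little group of a massless
particle, and it acts on the four-potential as a gauge transformation.

The little groups were introduced by Wigner in 1939~\cite{wig39}, and the
contraction of the rotation group to $E(2)$ by In\"on\"u and Wigner in
1953~\cite{iw53}. In 1964, Weinberg found the field components left invariant
by the triangular matrices~\cite{wein64}. Han, Kim, and Son recognized the
gauge transformation as a boosted rotation in 1983~\cite{hks83}, and Kim and
Wigner gave its geometry in 1990~\cite{kw90}. Ba\c{s}kal, Kim, and Noz worked
out the limit for the sixteen products of two spinors, obtaining the
four-potential and the Maxwell tensor, and pointed to three or more spinors as
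an unfinished problem~\cite{bk95,bkn17}. In 2026, the contraction was applied
to scattering amplitudes~\cite{diaz26}, and Nguyen carried it out for the
unitary representations of arbitrary spin~\cite{nguyen26}. In the unitary
setting, the triangular matrices act trivially in the limit.

These papers on the contraction begin with a massive system and compute its
limit. Can we go the other way? Given a massless field with its constraints
and its gauge modes, is there a massive system whose rotations become its gauge
transformations? The question is not answered by inspecting a list. Families
of finite-dimensional representations of $E(2)$ are known~\cite{gh83,rg99},
and some can be produced by graded contractions~\cite{mp91}, but Savage showed
that their classification is a wild problem~\cite{savage}. To our knowledge,
no criterion for being a limit has been given before.

One condition is immediate. Let $d_h$ be the number of components with helicity
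$h$, gauge modes included. The boost does not change helicity, so we need
\begin{equation}\label{count}
d_{h}=d_{-h}, \qquad n_s \equiv d_s-d_{s+1}\ge 0 \quad (s\ge0).
\end{equation}
Here $n_s$ is the number of spin-$s$ multiplets in the rest frame. We call
Eq.(\ref{count}) the counting condition. The purpose of the present work is to
find out when it suffices, and what must be added when it does not. The
answers are collected in Table~\ref{summary}. The second row settles the
question for every system built from any number of copies of the sixteen
states of Ref.~\cite{bkn17}. The other rows have no restriction on spin.

\begin{table}[ht]
\caption{Criteria for gauge transformations to be boosted rotations, when the
counting condition holds.}\label{summary}
\begin{center}
\begin{tabular}{p{5.3cm}p{7.6cm}c}
\hline\hline
Massless system & Criterion & Sec.\\
\hline
One irreducible field, any constraints and identifications &
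No further condition. & \ref{one}\\[1ex]
Any number of fields, helicities $|h|\le 1$ &
The three inequalities of Eq.(\ref{ranks}) are necessary and sufficient. &
\ref{photon}\\[1ex]
Any number of symmetric tensors, with reflection symmetry &
Counting suffices for all systems of a given spectrum if and only if
$n_s\le n_{s'}+1$ whenever $s'<s$. & \ref{symm}\\[1ex]
Arbitrary fields &
Counting suffices for all systems of a given spectrum if and only if there is a
single spin multiplet, or no spin exceeds $1/2$. & \ref{general}\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

In Sec.~\ref{lorentz}, we write the boosted rotation generators for arbitrary
spinor fields. In Sec.~\ref{little}, the question is reduced to a problem
about matrices. In Sec.~\ref{limit}, we compute the massless limit of any set
of spins in an irreducible field. The four criteria are derived in
Sec.~\ref{main}.

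\section{Lorentz Group and Boosted Rotation Generators}\label{lorentz}

From the rotation generators $J_i$ and the boost generators $K_i$, we form two
commuting sets of angular momentum operators
\begin{equation}
X_i=\tfrac12(J_i-iK_i), \qquad \dot X_i=\tfrac12(J_i+iK_i).
\end{equation}
They act on the undotted spinors $u,v$ and on the dotted spinors
$\dot u,\dot v$ respectively. The irreducible field $(j,k)$ is symmetric in
$2j$ undotted and in $2k$ dotted spinors. Every field with finitely many
components is a direct sum of these. All vector spaces below are complex.

The boost along the $z$ direction is $B(\eta)=\exp[\eta(X_3-\dot X_3)]$. For a
particle of mass $m$, let
\begin{equation}
\eps=e^{-2\eta}=\frac{m^2}{(p_0+p_z)^2}, \qquad
N_\pm(\eps)=e^{-\eta}B(\eta)(J_1\pm iJ_2)B(\eta)^{-1}.
\end{equation}
Then
\begin{equation}\label{neps}
N_+(\eps)=X_++\eps\dot X_+, \qquad N_-(\eps)=\eps X_-+\dot X_- ,
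\end{equation}
and these operators satisfy
\begin{equation}\label{alg}
[J_3,N_\pm]=\pm N_\pm, \qquad [N_+,N_-]=2\eps J_3 .
\end{equation}
For $\eps>0$ this is the rotation algebra. For $\eps=0$ it is the algebra of
$E(2)$, with $N_\pm=(N_2\pm iN_1)/2$, where $N_1=J_2-K_1$ and $N_2=J_1+K_2$
generate the triangular matrices. Following Ref.~\cite{bkn17}, we call the
transformations they generate gauge transformations. The Casimir operator
\begin{equation}\label{cas}
Z=N_-N_++\eps J_3(J_3+1)
\end{equation}
takes the value $\eps s(s+1)$ on spin $s$ when $\eps>0$. It is nilpotent when
$\eps=0$, but it need not vanish.

In the field $(j,k)$, let $f_{ab}$ be the component with $X_3=j-a$ and
$\dot X_3=-k+b$, where $0\le a\le 2j$ and $0\le b\le 2k$. We normalize these
vectors so that
\begin{equation}\label{fab}
\begin{aligned}
N_+(0)f_{ab}&=f_{a-1,b}, &\qquad J_3f_{ab}&=(j-k-a+b)f_{ab},\\
N_-(0)f_{ab}&=f_{a,b-1}, & B(\eta)f_{ab}&=e^{(j+k-a-b)\eta}f_{ab},
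\end{aligned}
\end{equation}
where a vector with a negative index is zero. They form a rectangular array
whose diagonals have fixed helicity. The corner
$f_{00}\propto u^{2j}\dot v^{2k}$ is Weinberg's gauge-invariant state.

\section{Wigner's Little Group and Gauge Multiplets}\label{little}

By an $\eps$-multiplet we mean a finite-dimensional space $V=\bigoplus_hV_h$,
with $J_3=h$ on $V_h$, together with operators $N_\pm$ satisfying
Eq.(\ref{alg}). We write $d_h=\dim V_h$. Integer and half-integer helicities do
not mix, so we treat one kind at a time. A $0$-multiplet will be called a
\emph{gauge multiplet}.

At a fixed light-like momentum, covariant linear constraints on a field select
a subspace $V'$ invariant under the little group. Covariant identifications
divide it by a smaller invariant subspace $V''$. The quotient $V'/V''$ is a
gauge multiplet, and we call it a subquotient of the field.

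We say that a gauge multiplet is a \emph{boosted rotation} if, for all small
$\eps>0$, the same space with the same $J_3$ can be made into an
$\eps$-multiplet whose operators $N_\pm(\eps)$ tend to the given $N_\pm$ as
$\eps\to0$. Since an $\eps$-multiplet is a sum of spin multiplets, the counting
condition is necessary.

We shall use four elementary properties.
\begin{itemize}
\item[1.] A direct sum of boosted rotations is a boosted rotation.
\item[2.] A limit of boosted rotations is a boosted rotation. Indeed, the
definition says that the distance from $(N_+,N_-)$ to the set of solutions of
Eq.(\ref{alg}) tends to zero with $\eps$. The triangle inequality carries this
over to limits.
\item[3.] The dual $V^\vee=\bigoplus V_h^*$ of an $\eps$-multiplet, with the
same helicities and with $N_\pm^\vee=N_\mp^{T}$, is an $\eps$-multiplet. Thus
the dual of a boosted rotation is a boosted rotation.
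\item[4.] Every \emph{chain} is a boosted rotation. A chain is a gauge
multiplet with one component for each of $h=-s,\dots,s$. If the numbers
$\alpha_h,\beta_h$ represent $N_+,N_-$ between $V_h$ and $V_{h+1}$, then
Eq.(\ref{alg}) reads $\alpha_h\beta_h=\eps[s(s+1)-h(h+1)]$. A pair of numbers
with zero product is close to a pair with any prescribed small product.
\end{itemize}

Does this definition describe what Lorentz boosts actually do? Let
$U''_\eta\subset U'_\eta$ be rotation-invariant subspaces of a field, and
suppose that $B(\eta)U''_\eta\to V''$ and $B(\eta)U'_\eta\to V'$. The boosted
subspaces are invariant under $J_3$ and the operators of Eq.(\ref{neps}). In
convergent bases of helicity eigenvectors adapted to the two subspaces, the
matrices on the quotient converge. Therefore $V'/V''$ is a boosted rotation.

For the converse, let $V$ be a boosted rotation with its operators
$N_\pm(\eps)$, and let $L$ be its largest helicity. For $\ell\in V^\vee_h$, we
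take the field $R=(j,k)$ with $j+k=L$ and $j-k=h$. It is an $\eps$-multiplet by
Eq.(\ref{neps}). Let $w\in R^\vee$ be the functional that picks the
coefficient of $f_{00}$. With the mark $\vee$ omitted on operators, the vectors
\begin{equation}\label{mono}
N_-^{a}N_+^{b}\,w, \qquad 0\le a\le 2j,\quad 0\le b\le 2k,
\end{equation}
form the basis dual to $f_{ab}$ when $\eps=0$. They therefore remain a basis of
$R^\vee$ for small $\eps$.

Consider the submultiplet $W$ of $R^\vee\oplus V^\vee$ generated by
$q=(w,\ell)$. It is spanned by the vectors $N_-^aN_+^bq$, and its helicities
lie between $-L$ and $L$. If $b>2k$, then $N_+^bq=0$. If $a>2j$, then
$N_-^aq=0$, and $N_-^aN_+^bq=[N_-^a,N_+^b]q$ is a combination of monomials of
lower total degree. Thus $\dim W\le(2j+1)(2k+1)$. Since $W$ projects onto
$R^\vee$, it is the graph of an intertwining map
\begin{equation}
R^\vee\to V^\vee,\qquad N_-^aN_+^b\,w\mapsto N_-^aN_+^b\,\ell .
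\end{equation}
This map is specified on the basis of Eq.(\ref{mono}), so it converges as
$\eps\to0$ to the map for $\eps=0$.

We now let $\ell$ run through a basis of helicity eigenvectors. The sum of
these maps is onto $V^\vee$ for all small $\eps\ge0$. Its transpose embeds $V$
into a fixed direct sum of fields, and the images converge as $\eps\to0$. For
$\eps>0$ the image is invariant under $J_3$ and $N_\pm(\eps)$, so
$B(\eta)^{-1}$ takes it to a rotation-invariant subspace. We have thus obtained
the following.

\result{1}{A gauge multiplet is a boosted rotation if and only if it is
isomorphic to $\lim_{\eta\to\infty}B(\eta)U_\eta$, where the $U_\eta$ are
rotation-invariant subspaces of a fixed field with finitely many components.
Quotients of two such nested limits give nothing more.}

A negative answer below therefore excludes every finite choice of auxiliary
fields, and every way of mixing them that depends on the mass.

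\section{Massless Limit for Arbitrary Spins}\label{limit}

Let us first find the subspaces of $(j,k)$ that are invariant at $\eps=0$.
Since $Zf_{ab}=f_{a-1,b-1}$, the operator $Z$ is a single Jordan block on each
diagonal. An invariant subspace is the sum of its helicity parts, and its part
of helicity $h$ must be the kernel of $Z^{d_h}$ on that diagonal. It is
therefore determined by the numbers $d_h$, and it is spanned by some of the
$f_{ab}$. By Eq.(\ref{fab}), these fill a Young diagram with its corner at
$f_{00}$. This is the dual form of the known description of $E(2)$
representations with one generator~\cite{gh83,savage}.

In the rest frame, $(j,k)$ contains each of the spins $|j-k|,\dots,j+k$ once.
Let $U_S$ be the sum of the multiplets with spins in
$S=\{s_1>s_2>\dots>s_r\}$. Every limit point of $B(\eta)U_S$ is an invariant
subspace, with $d_h$ equal to the number of $s_i\ge|h|$. There is at most one
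such subspace, and the space of subspaces of a given dimension is compact.
Hence the limit exists. It contains the $i$th vector on the diagonal of
helicity $h$ precisely when $|h|\le s_i$.

On each diagonal, $B(\eta)$ is proportional to
$\operatorname{diag}(1,\eps,\eps^2,\dots)$. The Pl\"ucker coordinate belonging
to the first $d_h$ vectors is nonzero, because they span the limit. Every
other Pl\"ucker coordinate gains at least one more power of $\eps$. This gives
the rate of convergence.

\result{2}{The subspace $B(\eta)U_S$ converges, with an error $O(e^{-2\eta})$,
to the Young diagram $Y_S$ whose $i$th hook consists of the $2s_i+1$ vectors
\[
f_{i-1+a,\,i-1}\quad(0\le a\le s_i+j-k),\qquad
f_{i-1,\,i-1+b}\quad(1\le b\le s_i-j+k).
\]}

Some examples are given in Table~\ref{examples}. The self-dual tensor and the
spin-1 four-vector are the cases treated in Refs.~\cite{bk95,bkn17}.

\begin{table}[ht]
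\caption{Massless limits of rest-frame spins.}\label{examples}
\begin{center}
\begin{tabular}{ccll}
\hline\hline
Field & $S$ & Limit $Y_S$ & Meaning\\
\hline
$(1,0)$ & $\{1\}$ & $f_{00},f_{10},f_{20}$ & self-dual tensor\\
$(\frac12,\frac12)$ & $\{1\}$ & $f_{00},f_{10},f_{01}$ & $p^\mu A_\mu=0$\\
$(\frac12,\frac12)$ & $\{0\}$ & $f_{00}$ & $A_\mu\propto p_\mu$\\
$(1,1)$ & $\{2\}$ & $f_{00},f_{10},f_{20},f_{01},f_{02}$ &
$p^\mu h_{\mu\nu}=0$, traceless\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

\section{Gauge Transformations of Spinors, Vectors, and Tensors as Boosted
Rotations}\label{main}

We now go from the massless side to the massive side. Throughout this section,
$V$ is a nonzero gauge multiplet that satisfies the counting condition.

\subsection{One Field with Any Number of Spinor Indices}\label{one}

Let $V=V'/V''$ be a subquotient of $(j,k)$. According to Sec.~\ref{limit}, it
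has a basis consisting of the $f_{ab}$ that lie in one Young diagram but not in
a smaller one. Let $g_h$ be the basis vector of $V_h$ with the largest $a+b$,
and put $g_h=0$ if $V_h=0$. Then $g_h,Zg_h,\dots,Z^{d_h-1}g_h$ is a basis of
$V_h$. We can thus identify $V_h$ with the polynomials in a variable $\zeta$
modulo $\zeta^{d_h}$, where $Z$ is multiplication by $\zeta$.

The diagonals $h$ and $h+1$ together form a staircase, along which $N_+$ and
$N_-$ alternately lower $a+b$ by one. The basis of $V_h\oplus V_{h+1}$ is an
unbroken piece of this staircase. If this piece is not empty, there are two
possibilities.

\medskip\noindent
{\bf Case i)}~~The piece starts at $g_h$. Then $N_+g_h=g_{h+1}$ and
$N_-g_{h+1}=Zg_h$. Between $V_h$ and $V_{h+1}$, the pair $(N_+,N_-)$ is
multiplication by $(1,\zeta)$, and $d_h-d_{h+1}$ is $0$ or $1$.

\medskip\noindent
{\bf Case ii)}~~The piece starts at $g_{h+1}$. Then $(N_+,N_-)$ is
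multiplication by $(\zeta,1)$, and $d_{h+1}-d_h$ is $0$ or $1$.

\medskip
In particular, each $n_s$ is $0$ or $1$. Let $S$ be the set of spins with
$n_s=1$, and introduce the polynomials
\begin{equation}
P_h(\zeta)=\prod_{s\in S,\ s\ge|h|}\bigl[\zeta-\eps s(s+1)\bigr],\qquad
Q_h(\zeta)=\zeta-\eps h(h+1).
\end{equation}
By the counting condition, $P_h$ has degree $d_h$. We now regard $V_h$ as the
polynomials modulo $P_h$, with the same basis $1,\zeta,\dots,\zeta^{d_h-1}$.
Between $V_h$ and $V_{h+1}$, we define the multiplication operators
\begin{equation}\label{lift}
\bigl(N_+(\eps),N_-(\eps)\bigr)=
\begin{cases}(1,\,Q_h) & \mbox{in Case i)},\\
(Q_h,\,1) & \mbox{in Case ii)}.\end{cases}
\end{equation}

We have to check that these maps respect the moduli. If $d_h=d_{h+1}$, then
$P_h=P_{h+1}$. If $d_h=d_{h+1}+1$, we are in Case i), the extra spin is $s=h$,
and $P_h=Q_hP_{h+1}$. If $d_{h+1}=d_h+1$, we are in Case ii), the extra spin
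is $s=-h-1$, and $P_{h+1}=Q_hP_h$ because $s(s+1)=h(h+1)$. In each case both
maps are well defined, even when one of the two spaces is zero.

On $V_h$, the product $N_+N_-$ is multiplication by $Q_{h-1}$, and $N_-N_+$ is
multiplication by $Q_h$. Thus
\begin{equation}
[N_+(\eps),N_-(\eps)]=Q_{h-1}-Q_h=2\eps h ,
\end{equation}
which is Eq.(\ref{alg}). Since the $P_h$ are monic, the matrix elements are
polynomials in $\eps$. At $\eps=0$ they are those of $V$. We conclude as
follows.

\result{3}{A subquotient of an irreducible field $(j,k)$ is a boosted rotation
if and only if it satisfies the counting condition. Massive generators are
then given explicitly by Eq.(\ref{lift}).}

This goes beyond taking quotients of the limits in Result 2. In the field
$(1,1)$, for instance, the vectors $f_{20},f_{10},f_{11},f_{12},f_{02}$ modulo
$f_{00},f_{01}$ form a boosted rotation, although neither $V'$ nor $V''$ is
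one.

\subsection{Scalars, Four-potentials, and Maxwell Tensors}\label{photon}

Let us next allow any number of fields, with $|h|\le1$. Gauge multiplets with
two or three consecutive helicities are the modules of the preprojective
algebras of types $A_2$ and $A_3$~\cite{savage}. These algebras have four and
twelve indecomposable modules respectively~\cite[Sec.~20.1]{gls}.

For $h=\pm1/2$, the four blocks are the two single components and the two
chains with one nonzero map. Under the counting condition, the single
components pair off into chains. Thus $V$ is always a boosted rotation.

For $h=-1,0,1$, every gauge multiplet is a direct sum of the twelve blocks in
Table~\ref{blocks}. All of them occur among the products of two spinors.

\begin{table}[ht]
\caption{The twelve indecomposable gauge multiplets with helicities $-1,0,1$.
Each number stands for one component, and each arrow for a nonzero action of
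$N_+$ or $N_-$.}\label{blocks}
\begin{center}
\begin{tabular}{lll}
\hline\hline
Block & Arrows & Realization\\
\hline
$T_0,\ T_+,\ T_-$ & $0$;\quad $1$;\quad $-1$ &
scalar;\quad $uu$;\quad $\dot v\dot v$\\
$F_+,\ F_-$ & $0\to1$;\quad $0\to-1$ &
$\{uv+vu,\,uu\}$;\quad $\{\dot u\dot v+\dot v\dot u,\,\dot v\dot v\}$\\
$F_+^\vee,\ F_-^\vee$ & $1\to0$;\quad $-1\to0$ &
$(0,1)$ modulo $\dot v\dot v$;\quad $(1,0)$ modulo $uu$\\
$C_+,\ C_-$ & $-1\to0\to1$;\quad $1\to0\to-1$ & $(1,0)$;\quad $(0,1)$\\
$A$ & $-1\to0\leftarrow1$ & four-potential with $p^\mu A_\mu=0$\\
$A^\vee$ & $-1\leftarrow0\to1$ & four-potential modulo $p_\mu$\\
$D$ & $0\to\pm1\to0'$ & unconstrained four-potential\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Let $r_{\rm out}$ be the rank of the map $V_0\to V_1\oplus V_{-1}$ given by
$\psi\mapsto(N_+\psi,N_-\psi)$. Let $r_{\rm in}$ be the dimension of
$N_-V_1+N_+V_{-1}$, which is also the rank of a matrix. For $\eps>0$, both are
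equal to $n_1$, while $Z-2\eps$ has rank $n_0$ on $V_0$. A rank cannot increase
in a limit. A boosted rotation must therefore satisfy
\begin{equation}\label{ranks}
r_{\rm out}\le n_1,\qquad r_{\rm in}\le n_1,\qquad
\rk\bigl(Z|_{V_0}\bigr)\le n_0 .
\end{equation}

Are these inequalities sufficient? Let us call $T_+,F_+,F_+^\vee$ the positive
blocks, and $T_-,F_-,F_-^\vee$ the negative blocks. Since $d_1=d_{-1}$, the
multiplet $V$ contains the same number $c$ of positive and of negative blocks.
Let $\#T$, $\#F$, $\#F^\vee$ count these blocks by type, with both signs
included, so that $\#T+\#F+\#F^\vee=2c$. Adding the contributions from
Table~\ref{blocks}, we find
\begin{equation}\label{slack}
\begin{aligned}
n_1-r_{\rm out}&=\#A-(\#F-c),\\
n_1-r_{\rm in}&=\#A^\vee-(\#F^\vee-c),\\
n_0-\rk\bigl(Z|_{V_0}\bigr)&=\#T_0-(\#T-c).
\end{aligned}
\end{equation}

We pair the positive blocks with the negative ones so that the number of like
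pairs, those with two blocks of the same type, is as small as possible.
Suppose that a like pair of type $\alpha$ remains. Then every pair contains a
block of type $\alpha$, since otherwise an exchange of partners would reduce
the number of like pairs. Hence all like pairs have type $\alpha$, and there
are $\#\alpha-c$ of them.

By Eqs.(\ref{ranks}) and (\ref{slack}), we can give each like pair its own copy
of $A$, $A^\vee$, or $T_0$, according as $\alpha$ is $F$, $F^\vee$, or $T$.
Thus $V$ is a direct sum of multiplets of the following four kinds.

\medskip\noindent
{\bf Case i)}~~Chains. These include $T_0$, $C_\pm$, $A$, $A^\vee$,
$T_\pm\oplus F_\mp$, $T_\pm\oplus F_\mp^\vee$, and $T_+\oplus T_0\oplus T_-$.
They are boosted rotations by property 4.

\medskip\noindent
{\bf Case ii)}~~The block $D$. It is the entire field $(\frac12,\frac12)$, and
Eq.(\ref{neps}) applies.

\medskip\noindent
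{\bf Case iii)}~~The sums $F_+\oplus F_-^\vee$ and $F_-\oplus F_+^\vee$. If we
multiply $N_-$ in $D$ by $\tau\ne0$, we obtain $D$ again in a rescaled basis.
The limit $\tau\to0$ is $F_+\oplus F_-^\vee$, and property 2 applies. For the
other sum, we rescale $N_+$.

\medskip\noindent
{\bf Case iv)}~~The sum $F_+\oplus F_-\oplus A$ and its dual. We write $F_+$ as
$e_0\to e_+$, and $A$ as $a_-\to a_0\leftarrow a_+$, with unit coefficients.
Let us modify $N_-$ on $F_+$ to
\begin{equation}
N_-e_0=\tau a_-,\qquad N_-e_+=\tau a_0 .
\end{equation}
Both $N_+N_-$ and $N_-N_+$ send $e_0$ to $\tau a_0$ and annihilate the other
basis vectors, so this is still a gauge multiplet. For $\tau\neq0$, the vectors
$e_0,e_+,a_-,a_0$ span $D$, and $a_+-e_+/\tau$ spans $T_+$. The modified
multiplet is then $D\oplus T_+\oplus F_-$, a boosted rotation by Cases i) and
ii). Property 2 takes care of $\tau=0$, and property 3 of the dual.

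\medskip
The inequalities are therefore sufficient.

\result{4}{A gauge multiplet with helicities among $-1,0,1$ is a boosted
rotation if and only if it satisfies the counting condition and
Eq.(\ref{ranks}). For helicities $\pm1/2$, the counting condition alone is
necessary and sufficient.}

As an application, consider the four components
\begin{equation}\label{maxwell}
uu,\qquad uv+vu,\qquad \dot u\dot v+\dot v\dot u,\qquad \dot v\dot v
\end{equation}
of the Maxwell tensor. They are the solutions of the covariant constraint
$F_{\mu\nu}p^\nu\propto p_\mu$, and they have the same helicities as a
four-vector. They form $F_+\oplus F_-$, for which $r_{\rm out}=2$ and $n_1=1$.
Their gauge transformations are therefore not the limit of the rotations of any
massive system. According to Case iv), this obstruction disappears when a
four-potential obeying $p^\mu A_\mu=0$ is added.

\subsection{Gravitons and Higher-Spin Potentials}\label{symm}

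Potentials of integer spin, along with their usual auxiliary fields, are
totally symmetric tensors. The reflection $x\to-x$ acts on them as a linear
operator $\sigma$ with
\begin{equation}\label{refl}
\sigma^2=1,\qquad \sigma J_3\sigma=-J_3,\qquad \sigma N_\pm\sigma=N_\mp,\qquad
\sigma=1\ \mbox{on}\ V_0 .
\end{equation}
The last relation holds because a symmetric tensor of zero helicity
corresponds to a polynomial in $t$, $z$, and $x^2+y^2$. Every
reflection-invariant subquotient of a direct sum of symmetric tensors inherits
Eq.(\ref{refl}). Let $V$ be any integer-helicity gauge multiplet with such an
operator, and let $L$ be its largest helicity.

We call the pair of maps $N_\pm$ between $V_h$ and $V_{h+1}$ the link $h$. The
links $0,\dots,L-1$ determine all the others through $\sigma$. It is enough to
impose Eq.(\ref{alg}) on $V_1,\dots,V_L$. The equations for negative helicity
follow by reflection, and on $V_0$ we have
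$N_+N_-=\sigma N_-N_+\sigma=N_-N_+$ automatically. We are thus led to the
polynomial map
\begin{equation}
\mu:\ (\mbox{links } 0,\dots,L-1)\ \longmapsto\
\bigl([N_+,N_-]\big|_{V_h}\bigr)_{h=1,\dots,L}.
\end{equation}
The number of variables minus the number of equations is
\begin{equation}\label{expected}
\Delta=2\sum_{h\ge0}d_hd_{h+1}-\sum_{h\ge1}d_h^2
=\sum_{h\ge0}d_hd_{h+1}+\frac12\Bigl(d_0^2-\sum_sn_s^2\Bigr).
\end{equation}

Suppose that $\dim\mu^{-1}(0)\le\Delta$. A general affine subspace of
codimension $\Delta$ through a given point of $\mu^{-1}(0)$ then has that point
as an isolated zero of $\mu$. A holomorphic map between spaces of equal
dimension is open at an isolated zero. Hence every neighborhood of the point
contains a solution of $\mu=(2\eps h)_{h}$ for all small $\eps$, and $V$ is a
boosted rotation.

To estimate this dimension, we use the method of Kraft and Procesi and their
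following result~\cite[Secs.~4 and 5.3]{kp79}. The links between $V_h$ and
$V_{h+1}$ with nilpotent products form finitely many orbits $\mathcal O$ under
$GL(V_h)\times GL(V_{h+1})$, and
\begin{equation}\label{kp}
\dim\mathcal O\le d_hd_{h+1}
+\tfrac12\left(\dim\mathcal C_h+\dim\mathcal C_{h+1}\right),
\end{equation}
where $\mathcal C_h$ and $\mathcal C_{h+1}$ are the conjugacy classes of
$N_-N_+$ on $V_h$ and of $N_+N_-$ on $V_{h+1}$. The estimate that follows is an
instance of the flatness of quiver moment maps, for which Crawley-Boevey gave
a general criterion~\cite{cb01}.

Let us fix the orbit of each link, and construct a point of $\mu^{-1}(0)$
downward from $V_L$, where $Z=0$. Once $Z$ is known on $V_{h+1}$, the link $h$
lies in a set of dimension $\dim\mathcal O-\dim\mathcal C_{h+1}$. When we add
these dimensions using Eq.(\ref{kp}), all classes except $\mathcal C_0$ cancel.
This part of $\mu^{-1}(0)$ therefore has dimension at most
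\begin{equation}\label{bound}
\sum_{h\ge0}d_hd_{h+1}+\frac12\dim\mathcal C_0
=\sum_{h\ge0}d_hd_{h+1}+\frac12\Bigl(d_0^2-\sum_{i=0}^Lc_i^2\Bigr),
\end{equation}
where $c_i=\dim\ker Z^{i+1}-\dim\ker Z^i$ on $V_0$. Comparing with
Eq.(\ref{expected}), we need $\sum c_i^2\ge\sum n_i^2$.

On $V_0$, the operator $Z^r=N_-^rN_+^r$ factors through $V_r$, so its kernel
has dimension at least $d_0-d_r=n_0+\dots+n_{r-1}$. The integers
$\delta_i=c_i-n_i$ thus have nonnegative partial sums, and their total is zero.
Let us now assume
\begin{equation}\label{flat}
n_s\le n_{s'}+1\qquad\mbox{for all}\quad 0\le s'<s\le L .
\end{equation}
The sequence $\bar n_i=\max_{s\ge i}n_s$ is nonincreasing, and
$\kappa_i=\bar n_i-n_i$ is $0$ or $1$. Since $\sum\delta_i=0$,
\begin{equation}
\sum_i c_i^2-\sum_i n_i^2
=2\sum_i\bar n_i\delta_i+\sum_i\delta_i(\delta_i+1-2\kappa_i).
\end{equation}
The first sum on the right is nonnegative by summation by parts. Each term of
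the second is a product of two consecutive integers, and is also nonnegative.
Thus Eq.(\ref{flat}) guarantees that $V$ is a boosted rotation.

Can Eq.(\ref{flat}) be weakened? Suppose that $n_s\ge n_{s'}+2$ for some
$s'<s$. Let $n'$ be obtained from $n$ by replacing one spin $s$ with one spin
$s'$. Then
\begin{equation}\label{less}
\sum_t (n_t')^2=\sum_t n_t^2-2(n_s-n_{s'}-1)<\sum_tn_t^2 .
\end{equation}
For $i\ge1$, let $S_i=\{t:\ n'_t\ge i\}$, and take the limit $Y_{S_i}$ of
Result 2 in the traceless symmetric tensor $(L/2,L/2)$. It is invariant under
$\sigma$, which commutes with $Z$. To the direct sum of these diagrams, we add
one pair of components of helicities $\pm h$ for each $s'<h\le s$, with
$N_\pm=0$ on them. Such a pair is the quotient $Y_{\{h\}}/Y_{\{h-1\}}$. The
total is a reflection-invariant subquotient of symmetric tensors with the
spectrum $n$.

On its helicity-zero part, $Z$ has Jordan blocks of sizes $|S_i|$. Since the
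sets $S_i$ are nested, the matrices commuting with $Z$ there form a space of
dimension
\begin{equation}
\sum_{i,i'}\min\left(|S_i|,|S_{i'}|\right)=\sum_{i,i'}|S_i\cap S_{i'}|
=\sum_t(n'_t)^2 .
\end{equation}
For $\eps>0$, on the other hand, $Z$ is diagonalizable on $V_0$ with
multiplicities $n_t$, and this dimension is $\sum n_t^2$. It is the dimension
of a kernel, and cannot decrease in a limit. By Eq.(\ref{less}), the multiplet
just constructed is not a boosted rotation. The condition is therefore sharp.

\result{5}{Fix an integer-helicity spectrum satisfying the counting condition.
All reflection-invariant subquotients of sums of symmetric tensors with this
spectrum are boosted rotations if and only if Eq.(\ref{flat}) holds.}

The condition holds whenever no spin is repeated, and whenever $n_s$ does not
increase with $s$. The example of Eq.(\ref{maxwell}) has no repeated spin, but
there $\sigma$ has both signs on $V_0$.

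\subsection{Arbitrary Systems of Fields}\label{general}

Finally, let us remove all restrictions on the fields. We have seen that
counting suffices for a single spin multiplet, and for any number of spins
$1/2$. It suffices trivially for any number of spins $0$. Every other spectrum
falls into one of two cases.

\medskip\noindent
{\bf Case i)}~~Only one spin $s\ge1$ occurs, and $n_s\ge2$. For $\eps>0$ we have
$Z=\eps s(s+1)$, so a boosted rotation must have $Z=0$. Take the field
$(\frac12,\frac12)$ if $s$ is an integer, and $(1,\frac12)$ otherwise. Both
have $d_h\le2$ and $Z\ne0$. After adding components with $N_\pm=0$ to reach the
required spectrum, we obtain a multiplet that is not a boosted rotation.

\medskip\noindent
{\bf Case ii)}~~At least two different spins occur. Let $s'$ be the smallest,
and let $s>s'$ be another. For $\eps>0$, the equations
\begin{equation}\label{lowest}
N_+\psi=0,\qquad N_-^{2s'+1}\psi=0,\qquad \psi\in V_{s'},
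\end{equation}
have $n_{s'}$ independent solutions. A boosted rotation must have at least as
many. Let us represent one spin $s$ and one spin $s'$ together by the two
strings
\[
-s'\to-s'+1\to\dots\to s,\qquad s'\to s'-1\to\dots\to-s ,
\]
and each remaining spin $t$ by the string $-t\to\dots\to t$. The direct sum has
the required spectrum. The first two strings contain no nonzero solution of
Eq.(\ref{lowest}). Each remaining string contains one if $t=s'$, and none if
$t>s'$. There are only $n_{s'}-1$ solutions, and this multiplet is not a
boosted rotation.

\result{6}{All gauge multiplets of a given spectrum satisfying the counting
condition are boosted rotations if and only if $\sum_sn_s=1$, or no spin
exceeds $1/2$.}

How large is the set of boosted rotations for the other spectra? Let $\Lambda$
be the variety of all pairs $(N_+,N_-)$ that make a fixed space $\bigoplus V_h$
into a gauge multiplet. By a theorem of Lusztig, each irreducible component of
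$\Lambda$ has dimension $\sum_hd_hd_{h+1}$, with the sum taken over all
helicities~\cite[Theorem 12.3]{lusztig}; see also Ref.~\cite{savage}. We compare
this number with the dimension of the massive solutions, as Premet did for
commuting nilpotent pairs~\cite{premet}.

For each complex $\eps\ne0$, the solutions of Eq.(\ref{alg}) form one orbit of
$\prod_h GL(V_h)$, with the stabilizer $\prod_s GL(n_s)$. Since
$\sum_sn_s^2=\frac12\sum_h(d_h-d_{h+1})^2$, its dimension is
\begin{equation}
\sum_hd_h^2-\sum_sn_s^2=\sum_hd_hd_{h+1}.
\end{equation}
Different values of $\eps$ are related by rescaling $N_-$. The closure
$\mathcal M$ of the set of all solutions $(N_+,N_-,\eps)$ with $\eps\ne0$ is
thus irreducible, with dimension $1+\sum d_hd_{h+1}$. By the principal ideal
theorem, every component of its slice $\eps=0$ has dimension $\sum d_hd_{h+1}$,
and is therefore a component of $\Lambda$. The slice is not empty, because
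$N_\pm=\sqrt\eps\,(J_1\pm iJ_2)$ tends to zero.

This slice contains all boosted rotations. Conversely, each of its points is
the center of a holomorphic arc in $\mathcal M$ on which $\eps$ is not
identically zero. By the open mapping theorem, $\eps$ takes all sufficiently
small positive values on any neighborhood of the center. Each point of the
slice is thus a boosted rotation.

\result{7}{For every spectrum satisfying the counting condition, the boosted
rotations form a nonempty union of irreducible components of $\Lambda$.}

\section*{Concluding Remarks}

Mathematically, we have studied which representations of the $E(2)$ algebra can
be deformed into representations of the rotation algebra of the same dimension.
Physically, we have tested how far the picture of a gauge transformation as a
boosted rotation extends beyond the examples of Refs.~\cite{hks83,kw90,bkn17}.

For an irreducible field of any spin, the picture is correct exactly when the
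helicities fill spin multiplets. When fields are combined, there are further
obstructions, and they appear already in the Maxwell tensor. We have found all
of them for helicities up to one. For symmetric tensors of any rank, we have
found all the spectra that are free of them.

Two limitations should be stated. For an individual multiplet with helicities
above one that is not covered by Results 3, 5, or 6, we do not have a complete
explicit test. Result 7 reduces that problem to deciding which of finitely many
components occur for each spectrum. Also, our statements concern the
transformation properties of free fields. They do not address whether the
massive system has a local Lagrangian or admits consistent interactions.

\end{document}
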